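\documentclass{article}

\title{A Short Proof of the Capacity Bound for Totally Unimodular Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\maketitle

\begin{abstract}
Leake and Mohammadi Yekta proved that a convex program estimates the number of
lattice points of a totally unimodular polytope $\{y\ge 0: My=b\}$ with $m$
equations to within a factor $e^m(1+\|b\|_1)^m$. We give a short, self-contained
proof of this theorem and of the log-concavity inequality behind it.
Log-concavity comes from a single identity, which counts pairs of lattice points
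by their sum. The bound then follows by eliminating one extreme column of $M$ at
a time. The proof needs no class of log-concave polynomials, no truncation of the
generating series, and no Fenchel duality. We also show that the exact form of
the bound is attained for every $m$ and every value of $\|b\|_1$.
\end{abstract}

\section{Introduction}

A matrix is totally unimodular (TU) when each of its minors is $0$ or $\pm1$. Let
$M$ be such a matrix, with columns $a_1,\dots,a_n\in\Z^m$. The numbers
\[
  N(b)=\#\{y\in\Z_{\ge0}^n : My=b\},\qquad b\in\Z^m,
\]
include the counts of contingency tables and of integer flows. They are the
coefficients of the series
\[
  P_M(x)=\sum_{y\in\Z_{\ge0}^n}x^{My}=\prod_{j=1}^n\sum_{k\ge0}x^{ka_j}.
\]
Leake and Mohammadi Yekta \cite{LMY} established two facts about them:
\begin{enumerate}
  \item $N(b)$ is within an explicit factor of the capacity
        $\inf_{x>0}x^{-b}P_M(x)$.
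  \item $N$ satisfies the midpoint log-concavity inequality.
\end{enumerate}
Their route from the second fact to the first has several stages. They introduce
a class of Laurent polynomials, called VLC, prove a capacity bound for the class,
and show that it contains the truncations of $P_M$. They then use a flag of faces
and facet normals to find coordinates in which the bound is uniform in the
truncation. Finally they remove the truncation using Fenchel duality.

Here we prove each fact by one short induction. For log-concavity, sorting pairs
of lattice points by their sum reduces the claim to an inequality for centrally
symmetric boxes. The same identity, applied to a symmetric box, reduces that
inequality to smaller symmetric boxes.

For the capacity bound, we attach a weight to each column and sum the weighted
counts along the line $b+\Z a_1$. Because $a_1$ is a column, a suitably tilted sum
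is dominated by a geometric series. If $a_1$ is extreme, the sum is also, up to an
explicit factor, a weighted count of the same kind with one equation fewer. Thus
the induction runs directly on the untruncated series.

\subsection{Our Results}

Call $M$ \emph{pointed} if $y=0$ is the only $y\in\R^n_{\ge0}$ with $My=0$. In
that case all the polyhedra $\{y\ge0:My=b\}$ are bounded. For an integer
$\beta\ge0$ put
\[
  \gamma(\beta)=\inf_{0<q<1}\frac{q^{-\beta}}{1-q}
  =\frac{(1+\beta)^{1+\beta}}{\beta^{\beta}}\le e(1+\beta),
\]
with $0^0=1$. The main result is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LMY}}]\label{thm:main}
Let $M$ be a pointed $m\times n$ TU matrix, let $b\in\Z^m$, and set
\[
  \E=\inf_{x>0}x^{-b}P_M(x)
    =\inf_{\substack{x>0\\ x^{a_j}<1\ \forall j}}
       x^{-b}\prod_{j=1}^n\frac1{1-x^{a_j}}.
\]
Then
\begin{equation}\label{eq:main}
  \E\ \ge\ N(b)\ \ge\ \gamma(\|b\|_1)^{-\rank M}\,\E
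    \ \ge\ e^{-m}(1+\|b\|_1)^{-m}\,\E .
\end{equation}
In logarithmic coordinates, $\log\E$ is the value of a convex program. For every
$m\ge1$ and every value of $\|b\|_1$ there is an instance of rank $m$ with
equality in the middle inequality.
\end{theorem}

The hypothesis stated in \cite{LMY} is $N(b)<\infty$, and nothing is lost by
assuming pointedness instead. If $M$ is not pointed, its kernel contains a nonzero
integer vector $z\ge0$. Then every $N(b)$ is $0$ or $\infty$, and $P_M$ diverges
everywhere. So $0<N(b)<\infty$ implies that $M$ is pointed. In the one remaining
case $N(b)=0$ and $\E=\infty$, so the lower bound cannot hold; the proof in
\cite{LMY} excludes this case as well.

The log-concavity statement needs less than total unimodularity. An integer matrix
of rank $r$ is \emph{unimodular} if each of its nonzero $r\times r$ minors is
$\pm1$.

\begin{theorem}[{\cite[Theorem 1.4]{LMY}}]\label{thm:mid}
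If $M$ is unimodular and $b,d\in\Z^m$, then $N(b+d)N(b-d)\le N(b)^2$ whenever the
three numbers are finite.
\end{theorem}

We prove this in its stronger coefficientwise form, Theorem~\ref{thm:coef}. We do
not address the algorithm for computing capacity in \cite{LMY}, or the question
there about arbitrary convex combinations.

\subsection{Previous and Related Work}

\paragraph{Approximation.}
Barvinok \cite{Bar09} used convex programs of this type to estimate the numbers of
contingency tables and integer flows. Bounding a coefficient by a capacity, one
variable at a time, is the method of Gurvits \cite{Gur08}, and our induction is an
instance of it. The one-variable estimate with the constant $\gamma$ is due to
Br\"and\'en, Leake and Pak \cite[Lemma 5.7]{BLP23}; we reprove the case we need.
The form of \eqref{eq:main} with $\gamma$ appears in \cite[Section 4]{LMY}, as
does the idea of following the faces of the cone spanned by the columns. Our
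extreme column corresponds to the first face in their flag. What we add is the
weighted statement, Proposition~\ref{prop:weighted}, whose hypotheses survive a
pivot. It takes the place of Sections 2, 3.2, 4.1 and 4.2 of \cite{LMY}.

\paragraph{Log-concavity.}
The question of log-concavity for contingency tables was raised by Barvinok
\cite{Bar07}. Csikv\'ari and Imolay \cite[Section 5]{CI20} showed that no
in-degree sequence of an Eulerian graph has more orientations than the balanced
one, by an induction that compares $p^2-p$ with $q^2-q$. In \cite{LMY} that
argument is extended to boxes through an auxiliary bijection, which encodes a pair
of points by their minimum, their absolute difference and a sign pattern. The
midpoint inequality is then deduced there by sorting pairs by their sum. We keep
the induction of \cite{CI20} and the sorting of \cite{LMY}, and observe that the
sorting alone drives the induction, so that the bijection can be dropped. For the
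unit cube, our proof of Lemma~\ref{lem:central} is essentially that of
\cite{CI20}.

\paragraph{Standard facts.}
Besides linear algebra, we use three textbook facts (see \cite{Sch86}).
\begin{itemize}
  \item A nonempty bounded polyhedron is the convex hull of its vertices.
  \item If a nonzero finitely generated cone contains no line, then one of its
  generators spans an extreme ray. This means that a sum of vectors of the cone
  lies on the ray only if every summand does.
  \item (Farkas) If $My=b$ has no real solution $y\ge0$, then some $v\in\R^m$
  satisfies $v\cdot b>0$ and $v\cdot a_j\le0$ for all $j$.
\end{itemize}

\subsection{AI Declaration}

This note, including its proofs, was written by an AI model (Claude).

\section{Log-concavity for unimodular polytopes}\label{sec:mid}

Throughout this section $M$ is an $m\times n$ unimodular matrix. A \emph{box} is a
set $Q=\{y\in\Z^n: l\le y\le u\}$ with $l,u\in\Z^n$; it may be empty. For
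$c\in\Z^m$ define
\[
  T_Q(c;w)=\sum_{y\in Q,\ My=c}w^y,\qquad N_Q(c)=\#\{y\in Q: My=c\}.
\]
Our goal is the following statement. It gives Theorem~\ref{thm:mid} on taking
$w=(1,\dots,1)$ and $Q=\{0,\dots,k\}^n$ with $k$ large.

\begin{theorem}\label{thm:coef}
For every box $Q$ and all $b,d\in\Z^m$, the Laurent polynomial
\[
  T_Q(b;w)^2-T_Q(b+d;w)\,T_Q(b-d;w)
\]
has nonnegative coefficients.
\end{theorem}

For $\alpha\in\Z^n$ let $Q_\alpha=Q\cap(\alpha-Q)$. This is a box, and it is
symmetric: $Q_\alpha=\alpha-Q_\alpha$. A pair $y,y'\in Q$ with $My=b+d$ and
$My'=b-d$ has a sum $\alpha$ with $M\alpha=2b$. Given such an $\alpha$, the pairs
with sum $\alpha$ correspond to the points $y\in Q_\alpha$ with $My=b+d$. Hence
\begin{equation}\label{eq:pairs}
  T_Q(b+d;w)\,T_Q(b-d;w)
  =\sum_{\alpha\in\Z^n:\ M\alpha=2b}N_{Q_\alpha}(b+d)\,w^\alpha .
\end{equation}
Unimodularity enters only through a classical lemma, which goes back to Hoffman
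and Kruskal \cite{HK56}.

\begin{lemma}\label{lem:integral}
Let $l,u\in\Z^n$ and $b\in\Z^m$. If the system $My=b$, $l\le y\le u$ has a real
solution, then it has an integer solution.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of the solution set. The columns $a_j$ with $l_j<y_j<u_j$ are
linearly independent, since otherwise $y$ could be perturbed in two opposite
directions. Extend them to $r=\rank M$ independent columns, and choose $r$ rows in
which these columns form a nonsingular matrix $A$. The coordinates of $y$ outside
the chosen columns are integers. The others solve a system with matrix $A$ and an
integer right-hand side, and $\det A=\pm1$.
\end{proof}

\begin{lemma}\label{lem:central}
Let $Q$ be a box with $Q=\sigma-Q$, where $\sigma\in\Z^n$ and $M\sigma=2b$ with
$b\in\Z^m$. Then $N_Q(b+d)\le N_Q(b)$ for all $d\in\Z^m$.
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the empty box being trivial. Put $p=N_Q(b+d)$ and
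$q=N_Q(b)$. The reflection $y\mapsto\sigma-y$ shows that $N_Q(b-d)=p$. So
\eqref{eq:pairs} at $w=(1,\dots,1)$, used for $d$ and for $0$, gives
\[
  p^2=\sum_{M\alpha=2b}N_{Q_\alpha}(b+d),\qquad
  q^2=\sum_{M\alpha=2b}N_{Q_\alpha}(b).
\]
The terms with $\alpha=\sigma$ are $p$ and $q$. For $\alpha\ne\sigma$, the box
$\alpha-Q=Q+(\alpha-\sigma)$ is a nontrivial translate of $Q$, so
$Q_\alpha\subsetneq Q$ and the induction hypothesis applies to $Q_\alpha$.
Therefore
\[
  p^2-p\le q^2-q.
\]
The point $\sigma/2$ lies in the convex hull of $Q$ and satisfies $M(\sigma/2)=b$,
so $q\ge1$ by Lemma~\ref{lem:integral}. As $t^2-t$ is strictly increasing for
$t\ge1$, we get $p\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coef}]
By \eqref{eq:pairs}, the coefficient of $w^\alpha$ is zero unless $M\alpha=2b$,
and in that case it is $N_{Q_\alpha}(b)-N_{Q_\alpha}(b+d)$. This is nonnegative by
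Lemma~\ref{lem:central}.
\end{proof}

\section{Capacity bounds for TU polytopes}\label{sec:cap}

For a pointed matrix $M$ and weights $w\in\R^n_{>0}$, define
\[
  T(M,b;w)=\sum_{y\in\Z^n_{\ge0},\ My=b}w^y,\qquad
  \E(M,b;w)=\inf_{x>0}\ x^{-b}\prod_{j=1}^n\sum_{k\ge0}(w_jx^{a_j})^k .
\]
The first sum is finite. Divergent series of positive terms are given the value
$+\infty$. We will deduce Theorem~\ref{thm:main} from a weighted version of it.

\begin{proposition}\label{prop:weighted}
Let $M$ be a TU matrix, $b$ an integer vector and $\beta\ge0$ an integer such that
\begin{enumerate}
  \item[(i)] $M$ is pointed;
  \item[(ii)] $My=b$ has a nonnegative integer solution;
  \item[(iii)] every minor of $[M\mid b]$ that uses the last column has absolute
  value at most $\beta$.
\end{enumerate}
Then $\E(M,b;w)\le\gamma(\beta)^{\rank M}\,T(M,b;w)$ for all $w\in\R^n_{>0}$.
\end{proposition}

\subsection{Summing along a column}

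The next lemma accounts for one factor $\gamma(\beta)$.

\begin{lemma}\label{lem:line}
In the setting of Proposition~\ref{prop:weighted}, suppose $n\ge1$ and let
$f(t)=T(M,b+ta_1;w)$ for $t\in\Z$. Then
\[
  \inf_{s>0}\ \sum_{t\in\Z}f(t)s^t\le\gamma(\beta)f(0).
\]
\end{lemma}

\begin{proof}
We first show that $f(t)=0$ for $t<-\beta$. At a vertex of the polytope
$\{y\ge0:My=b\}$, the columns in the support are independent. By Cramer's rule and
total unimodularity, each nonzero coordinate of the vertex is, up to sign, one of
the minors in (iii). So $y_1\le\beta$ on the whole polytope. If $t<0$ and $y$ is
counted by $f(t)$, then $y+|t|e_1$ lies in the polytope, and thus $|t|\le\beta$.

Next, $f(0)>0$ by (ii), and the map $y\mapsto y+e_1$ shows that $f(t)>0$ implies
$f(t+1)>0$. The support of $f$ is therefore a half-line containing $0$.
Theorem~\ref{thm:coef}, for $Q=\{0,\dots,k\}^n$ with $k$ large, gives
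$f(t-1)f(t+1)\le f(t)^2$. So the ratios $f(t+1)/f(t)$ are nonincreasing on the
support, and with $\lambda=f(1)/f(0)>0$ we have $f(t)\le\lambda^tf(0)$ for all
$t\in\Z$. For $0<q<1$ and $s=q/\lambda$ it follows that
\[
  \sum_{t\in\Z}f(t)s^t\le f(0)\sum_{t\ge-\beta}q^t=f(0)\,\frac{q^{-\beta}}{1-q}.
\]
Now take the infimum over $q$.
\end{proof}

\subsection{Eliminating an extreme column}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
We use induction on $n$. If $n=0$, then $b=0$ and both sides equal $1$.

Let $n\ge1$. By (i), the columns are nonzero and their cone contains no line.
Reorder them so that $a_1$ spans an extreme ray. After permuting the rows of
$[M\mid b]$ and possibly negating one, we may assume that the first entry of $a_1$
is $1$. These operations affect neither the hypotheses nor $T$ and $\E$. Let
$\rho$ be the first row of $M$, and write
\[
  a_j=\rho_ja_1+(0,a_j'),\qquad b=b_1a_1+(0,b'),\qquad a_j',b'\in\Z^{m-1}.
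\]
Let $J=\{j:a_j'\ne0\}$ index the columns that are not multiples of $a_1$, and let
$M'$ be the matrix with columns $a_j'$ for $j\in J$. Then $|J|<n$,
$\rank M'=\rank M-1$, and
\begin{equation}\label{eq:pivot}
  My=b+ta_1\quad\Longleftrightarrow\quad
  M'y_J=b'\ \text{ and }\ t=\rho\cdot y-b_1 .
\end{equation}

The pair $(M',b')$ satisfies our hypotheses with the same $\beta$. Indeed, each
minor of $[M'\mid b']$ equals the minor of $[M\mid b]$ obtained by adjoining the
first row and column, as one sees by subtracting multiples of that column from the
others. So $M'$ is TU and (iii) holds. Condition (ii) follows from
\eqref{eq:pivot}. For (i), suppose that $z\ge0$ and $M'z=0$, so that
$\sum_{j\in J}z_ja_j=\mu a_1$ for some $\mu\in\R$. If $\mu\le0$, then $z=0$
because $M$ is pointed. If $\mu>0$, then $z=0$ because $a_1$ is extreme and no
$a_j$ with $j\in J$ lies on its ray.

Fix $s>0$, and put
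\[
  w_j'=w_js^{\rho_j}\quad(1\le j\le n),\qquad
  C=s^{-b_1}\prod_{j\notin J}\sum_{k\ge0}(w_j')^k\in(0,\infty].
\]
With $f$ as in Lemma~\ref{lem:line}, the equivalence \eqref{eq:pivot} gives
\begin{equation}\label{eq:count}
  \sum_{t\in\Z}f(t)s^t
  =\sum_{y\in\Z^n_{\ge0},\ M'y_J=b'}w^ys^{\rho\cdot y-b_1}
  =C\cdot T(M',b';w'_J).
\end{equation}
The same factor $C$ appears in the capacity. Given $x'\in\R_{>0}^{m-1}$, choose
$x_1>0$ so that $x=(x_1,x')$ satisfies $x^{a_1}=s$. Then
$w_jx^{a_j}=w_j'(x')^{a_j'}$ and $x^{-b}=s^{-b_1}(x')^{-b'}$. Taking the infimum
over $x'$, we obtain
\begin{equation}\label{eq:cap}
  \E(M,b;w)\le C\cdot\E(M',b';w'_J).
\end{equation}
By \eqref{eq:cap}, the induction hypothesis and \eqref{eq:count},
\[
  \E(M,b;w)\le\gamma(\beta)^{\rank M-1}\sum_{t\in\Z}f(t)s^t .
\]
This holds for every $s>0$, so Lemma~\ref{lem:line} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
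For $x>0$ we have $x^{-b}P_M(x)=\sum_{y\ge0}x^{My-b}\ge N(b)$, which is the first
inequality of \eqref{eq:main}. The third follows from $\rank M\le m$ and
$1\le\gamma(\beta)\le e(1+\beta)$.

For the second, suppose first that $N(b)>0$. Expanding along the last column shows
that (iii) holds with $\beta=\|b\|_1$, so we can apply
Proposition~\ref{prop:weighted} with $w=(1,\dots,1)$.

If $N(b)=0$, we must show that $\E=0$. By Lemma~\ref{lem:integral}, $My=b$ has no
real solution $y\ge0$; let $v$ be the vector given by Farkas' lemma. The previous
case, with right-hand side $0$, provides an $x>0$ with $P_M(x)<\infty$. Replacing
each $x_i$ by $x_ie^{\tau v_i}$ with $\tau>0$ does not increase $P_M(x)$, and it
multiplies $x^{-b}$ by $e^{-\tau v\cdot b}$. Letting $\tau\to\infty$ gives $\E=0$.

The two expressions for $\E$ agree by summing geometric series. With
$x_i=e^{\theta_i}$, the logarithm of the objective is
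$-\theta\cdot b-\sum_j\log(1-e^{\theta\cdot a_j})$. It is convex on the convex set
$\{\theta:\theta\cdot a_j<0\ \forall j\}$, because $-\log(1-e^t)$ is convex for
$t<0$. The claim about equality is proved in Section~\ref{sec:tight}.
\end{proof}

\subsection{Tightness}\label{sec:tight}

The example in \cite{LMY} consists of two copies of the following matrix; a single
copy gives exact equality. Let $M$ be the $m\times m$ matrix with columns
$a_j=e_j-e_{j+1}$ for $j<m$ and $a_m=e_m$. It is TU, being the incidence matrix of
a directed path with one row deleted. It is invertible, and hence pointed. For an
integer $\beta\ge0$, take
\[
  b=\beta e_1=\beta(a_1+\dots+a_m).
\]
Then $\|b\|_1=\beta$ and $N(b)=1$. The substitution $q_j=x^{a_j}$ is a bijection
of $\R^m_{>0}$ under which $x^b=(q_1\cdots q_m)^\beta$. Thus
\[
  \E=\prod_{j=1}^m\ \inf_{0<q_j<1}\frac{q_j^{-\beta}}{1-q_j}=\gamma(\beta)^m,
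\]
and the middle inequality of \eqref{eq:main} is an equality. Since
$\gamma(\beta)/(1+\beta)\to e$ as $\beta\to\infty$, neither the exponent $m$ nor
the constant $e$ in the factor $e^m(1+\|b\|_1)^m$ can be lowered.

\end{document}
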